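\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
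\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}
\newcommand{\mean}[1]{\langle #1 \rangle}

\title{A short proof of convergence to equilibrium for dissipative solutions of non-Newtonian compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feireisl, Kwon, and Novotn\'y proved convergence to equilibrium for a class of dissipative solutions describing compressible viscous fluids. We derive their result from one estimate of the mean pressure, obtained with a single bounded cut--off of the density. The proof needs neither higher integrability of the pressure nor compactness of the density.
\end{abstract}

\section{Problem formulation}
\label{P}

Let $\Omega \subset \R^d$, $d=2,3$, be a bounded Lipschitz domain filled with a barotropic viscous fluid. Its density $\vr$ and velocity $\vu$ obey
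\begin{equation} \label{P1}
\begin{split}
\partial_t \vr + \Div (\vr \vu) &= 0, \\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p(\vr) &= \Div \bS, \qquad \bS \in \partial F(\Ds \vu),
\end{split}
\end{equation}
where $\Ds \vu$ is the symmetric gradient and $F$ is a convex potential. The boundary and initial conditions are
\begin{equation} \label{P2}
\vu|_{\partial \Omega} = 0, \qquad \vr(0,\cdot) = \vr_0, \qquad \vr \vu(0,\cdot) = \vm_0.
\end{equation}
We write $\vm = \vr \vu$ and denote by $\mean{v}$ the average of $v$ over $\Omega$. The mean density $\ovr = \mean{\vr_0}$ is conserved, and we assume $\ovr > 0$, the case of zero mass being trivial. The question is whether $[\vr, \vm]$ tends to the rest state $[\ovr, 0]$ as $t \to \infty$.

For general $F$, global solutions are available in the \emph{dissipative} sense of Abbatiello, Feireisl, and Novotn\'y \cite{AFN}. Here the momentum equation contains an additional Reynolds stress $\fR$, whose trace is counted in the total energy $\cE$. Under suitable growth conditions, Feireisl, Kwon, and Novotn\'y \cite{FKN} proved convergence to the rest state in two situations:
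\begin{itemize}
\item the solution is renormalized, $\fR$ tends to zero, and the traceless part of $\fR$ satisfies an $L^\alpha$ bound, $\alpha > 1$, see \cite[Theorem 4.2]{FKN};
\item the solution has maximal dissipation among those with isotropic $\fR$, see \cite[Theorem 5.1]{FKN}.
\end{itemize}
The second statement is deduced from the first. To prove the first, they establish higher integrability of the pressure with the help of a commutator lemma. They then take weak limits of time shifts of the solution, and obtain strong convergence of the densities by a monotonicity argument.

For Newtonian fluids, convergence of weak solutions goes back to Feireisl and Petzeltov\'a \cite{FP} and to Novotn\'y and Stra\v skraba \cite{NS}; the latter pair the pressure with an increasing function of the density. Exponential decay was shown by Fang, Zi, and Zhang \cite{FZZ} for bounded densities. Peng, Shi, and Wu \cite{PSW} removed that restriction by a Lyapunov functional built on $\vr^\theta$, using Jensen's inequality, commutator estimates, and higher integrability of $\vr$. Song and Xiong \cite{SX} treat potential forces by combining higher integrability with Young measures. In the non-Newtonian case, Abbatiello and Feireisl \cite{AF} recently obtained exponential decay of suitably selected dissipative solutions, for an isentropic pressure and a particular family of potentials. Their argument also uses the pressure estimates of \cite{FKN}, and it does not cover all maximal solutions.

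Our aim is to prove the results of \cite{FKN} directly. As in the works above, and following Lions \cite{LI}, we test the momentum equation with an inverse divergence of a function of the density. The simplification lies in the choice of that function and in what we ask of it. Let $k > \ovr$, and let $B \geq 0$ vanish on $[k,\infty)$. Since $p$ is increasing, $p(\vr) B(\vr) \leq p(k) B(\vr)$, and therefore
\begin{equation} \label{P3}
\mean{B(\vr)} \intO{ \big( p(\vr) - p(k) \big) } \leq \intO{ p(\vr) \big( \mean{B(\vr)} - B(\vr) \big) }.
\end{equation}
The momentum equation makes the right--hand side small on time average. For a suitable $B$, conservation of mass keeps $\mean{B(\vr)}$ away from zero. So the mean pressure cannot stay a fixed amount above $p(k)$. This one--sided information suffices, because the excess of the mean pressure over $p(\ovr)$ controls the potential energy. The outcome is the explicit bound \eqref{main} for $\cE(T)$.

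Section \ref{W} fixes the class of solutions. Section \ref{L} recalls, with its short proof from \cite{FKN}, why the Reynolds stress of a maximal solution decays. The new argument is in Section \ref{C}, see Theorem \ref{TC}. The unconditional statement is Theorem \ref{TU} in Section \ref{U}, and Section \ref{D} contains some comments. The results we use without proof are the construction of solutions in \cite{AFN}, the Bogovskii operator, the inequalities of Korn and Sobolev, and the renormalization theorem of DiPerna and Lions.

\section{Dissipative solutions}
\label{W}

The structural hypotheses, in force throughout, are those of \cite{FKN}. The pressure and its potential $P$, with $P'(z) z - P(z) = p(z)$, satisfy
\begin{equation} \label{W1}
\begin{split}
&p \in C[0,\infty) \cap C^2(0,\infty), \quad p(0) = P(0) = 0, \quad p' > 0 \ \mbox{in}\ (0,\infty), \\
&P - \underline{a} p \ \mbox{and}\ \Ov{a} p - P \ \mbox{are convex for some}\ \underline{a}, \Ov{a} > 0.
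\end{split}
\end{equation}
We put
\[
\gamma = 1 + \frac{1}{\Ov{a}}, \qquad \sigma = \frac{2\gamma}{\gamma+1}, \qquad
H(z) = P(z) - P'(\ovr)(z - \ovr) - P(\ovr), \qquad E(\vr,\vm) = \frac{|\vm|^2}{2\vr} + H(\vr),
\]
where $|\vm|^2/\vr$ is extended to $\vr = 0$ as a convex lower semicontinuous function. Since $P''(z) = p'(z)/z > 0$, the function $H$ is positive away from $\ovr$. Convexity of $\Ov{a}p - P$ means that $z^{1-\gamma} p'(z)$ is non--decreasing. Hence $P''(z) \geq p'(1) z^{\gamma-2}$ for $z \geq 1$, and $H(z) \geq c z^\gamma$, $c > 0$, for large $z$. The two convex functions in \eqref{W1} lie above their tangents at $\ovr$, so
\begin{equation} \label{W2}
\underline{a} \intO{ \big( p(\vr) - p(\ovr) \big) } \leq \intO{ H(\vr) } \leq \Ov{a} \intO{ \big( p(\vr) - p(\ovr) \big) }
\quad \mbox{whenever}\ \mean{\vr} = \ovr.
\end{equation}

Let $\mathbb{A}^\circ = \mathbb{A} - \frac{1}{d} \tr[\mathbb{A}] \mathbb{I}$ denote the traceless part of a matrix. The potential $F : \R^{d\times d}_{\rm sym} \to [0,\infty)$ is convex with $F(0) = 0$, and for every $R > 0$,
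\begin{equation} \label{W3}
F(\bD + \mathbb{Q}) - F(\bD) - \bS : \mathbb{Q} \geq A_R(|\mathbb{Q}^\circ|)
\quad \mbox{for}\ |\bD| \leq R,\ \bS \in \partial F(\bD),\ \mathbb{Q} \in \R^{d \times d}_{\rm sym}.
\end{equation}
Here $A_R$ is convex and increasing, $A_R(0) = 0$, and $a_1 A_R(z) \leq A_R(2z) \leq a_2 A_R(z)$ with $2 < a_1 \leq a_2 < \infty$. By \cite[Section 2.1.2]{AFN}, there are $q > 1$ and $\mu > 0$, which we fix, such that
\begin{equation} \label{W4}
F(\bD) \geq \mu |\bD^\circ|^q \quad \mbox{for}\ |\bD| > 1.
\end{equation}

The next definition combines \cite[Definition 2.1]{FKN} with the standing convention on the energy made in \cite[Section 2.1]{FKN}. The symbol $\mathcal{M}^+$ stands for positive semi--definite matrix--valued measures. For these, the norm $\| \fR \|_{\mathcal{M}}$ is comparable to the total mass of $\tr[\fR]$.

\begin{Definition}[Dissipative solution] \label{WD}
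Let $\vr_0 \geq 0$ and $E_0 = \intO{E(\vr_0,\vm_0)} < \infty$. A pair $[\vr,\vu]$, with stresses $\bS$ and $\fR$, is a \emph{dissipative solution} of \eqref{P1}, \eqref{P2} if the following holds.
\begin{itemize}
\item We have $\vr \geq 0$, $[\vr,\vm](0) = [\vr_0,\vm_0]$, and
\[
\begin{gathered}
\vr \in C_{\rm weak,loc}([0,\infty); L^\gamma(\Omega)), \qquad
\vm = \vr\vu \in C_{\rm weak,loc}([0,\infty); L^\sigma(\Omega;\R^d)), \\
\vu \in L^q_{\rm loc}([0,\infty); W^{1,q}_0(\Omega;\R^d)), \\
\bS \in L^1_{\rm loc}([0,\infty) \times \Omega; \R^{d\times d}_{\rm sym}), \qquad
\fR \in L^\infty(0,\infty; \mathcal{M}^+(\Ov{\Omega}; \R^{d\times d}_{\rm sym})).
\end{gathered}
\]
\item For $\tau \geq 0$ and $\varphi \in C^1([0,\tau] \times \Ov{\Omega})$,
\begin{equation} \label{W5}
\left[ \intO{\vr \varphi} \right]_{t=0}^{t=\tau} = \int_0^\tau \intO{ \big[ \vr \partial_t \varphi + \vm \cdot \Grad \varphi \big] } \dt.
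\end{equation}
\item For $\tau \geq 0$ and $\bfphi \in C^1_c([0,\tau] \times \Omega; \R^d)$,
\begin{equation} \label{W6}
\begin{split}
\left[ \intO{\vm \cdot \bfphi} \right]_{t=0}^{t=\tau} &= \int_0^\tau \intO{ \big[ \vm \cdot \partial_t \bfphi + (\vm \otimes \vu - \bS) : \Grad \bfphi + p(\vr) \Div \bfphi \big] } \dt \\
&\quad + \int_0^\tau \int_\Omega \Grad \bfphi : \D \fR(t) \dt.
\end{split}
\end{equation}
\item The \emph{turbulent energy}
\begin{equation} \label{W7}
\cE = \intO{E(\vr,\vm)} + D \int_{\Ov{\Omega}} \D\, \tr[\fR], \qquad D = \min \left\{ \frac12, \frac{\underline{a}}{d} \right\},
\end{equation}
satisfies
\begin{equation} \label{W8}
\frac{\D}{\D t} \cE \leq - \intO{ \big[ F(\Ds \vu) + F^*(\bS) \big] } \ \mbox{in}\ \mathcal{D}'(0,\infty), \qquad \cE(0+) = E_0,
\end{equation}
where $F^* \geq 0$ is the convex conjugate of $F$.
\end{itemize}
\end{Definition}

\subsection{Energy bounds and maximal solutions}

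We identify $\cE$ with its right--continuous non--increasing representative. Taking $\varphi = 1$ in \eqref{W5} gives $\mean{\vr(\tau)} = \ovr$. As $[\vr,\vm]$ is weakly continuous and the energy is weakly lower semicontinuous,
\begin{equation} \label{W9}
\intO{E(\vr,\vm)(\tau)} \leq \cE(\tau) \leq E_0 \quad \mbox{for every}\ \tau \geq 0.
\end{equation}
Together with \eqref{W2}, the growth of $H$, and H\"older's inequality, this yields
\begin{equation} \label{W10}
\| \vr(\tau) \|_{L^\gamma} + \| p(\vr(\tau)) \|_{L^1} \leq C, \qquad
\| \vm(\tau) \|^2_{L^\sigma} \leq 2 \| \vr(\tau) \|_{L^\gamma} \, \cE(\tau) \leq C \cE(\tau).
\end{equation}
Norms are taken over $\Omega$ unless stated otherwise. Constants $C$ may depend on $\Omega$, $p$, $F$, $\ovr$, $E_0$, and the exponents, but never on time.

\begin{Definition}[Maximal solution]
Let $\cU[\vr_0,\vm_0]$ be the set of dissipative solutions with data $[\vr_0,\vm_0]$, and let $\widetilde{\cU}[\vr_0,\vm_0]$ be the subset with $\fR^\circ = 0$. An element of either set, with energy $\cE$, is \emph{maximal} in that set if every element whose energy satisfies $\widetilde{\cE} \leq \cE$ has $\widetilde{\cE} = \cE$.
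\end{Definition}

\subsection{Existence}

We need existence only to continue a solution from a given state. The relevant restriction on the exponents is
\begin{equation} \label{W11}
\frac{\gamma+1}{2\gamma} + \frac{d-q}{dq} < 1, \qquad \mbox{that is,} \qquad \frac1\sigma + \frac1q - \frac1d < 1.
\end{equation}
It is symmetric in $\sigma$ and $q$. With primes denoting conjugate exponents, it gives the compact embeddings
\begin{equation} \label{W12}
W^{1,q}(\Omega) \hookrightarrow L^{\sigma'}(\Omega), \qquad W^{1,\sigma}(\Omega) \hookrightarrow L^{q'}(\Omega).
\end{equation}

We take from \cite[Theorem 3.8 and Section 3.4]{AFN} the same facts as \cite{FKN} does. For any finite energy data there are $\vr$, $\vu$, $\bS$, $\fR$ satisfying the first three items of Definition \ref{WD} on $[0,1]$, and, for a.a. $\tau \in (0,1)$,
\begin{equation} \label{W13}
\intO{E(\vr,\vm)(\tau)} + D \int_{\Ov{\Omega}} \D\, \tr[\fR](\tau) + \int_0^\tau \intO{ \big[ F(\Ds \vu) + F^*(\bS) \big] } \dt \leq E_0.
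\end{equation}
They arise from approximations for which $\vm_n \to \vm$ in $C_{\rm weak}([0,1]; L^\sigma)$ and $\vu_n \to \vu$ weakly in $L^q(0,1; W^{1,q}_0)$. The tensor $\fR^\circ$ is the weak-$*$ limit of $(\vm_n \otimes \vu_n - \vm \otimes \vu)^\circ$. The following consequence was observed in \cite[Section 2.1 and Remark 4.1]{FKN}.

\begin{Lemma} \label{WL}
For finite energy data, $\cU[\vr_0,\vm_0]$ is non--empty. If \eqref{W11} holds, so is $\widetilde{\cU}[\vr_0,\vm_0]$.
\end{Lemma}

\begin{proof}
If \eqref{W11} holds, then $L^\sigma$ embeds compactly into $W^{-1,q'}$ by \eqref{W12} and duality. Thus $\vm_n \to \vm$ strongly in $L^{q'}(0,1; W^{-1,q'})$, and $\vm_n \otimes \vu_n \to \vm \otimes \vu$ when tested with any function in $C^1([0,1] \times \Ov{\Omega})$. Hence $\fR^\circ = 0$ in this case.

By lower semicontinuity, \eqref{W13} holds at $\tau = 1$ with the term containing $\fR$ omitted. We can therefore repeat the construction on $[1,2], [2,3], \dots$ and obtain \eqref{W13} for a.a. $\tau > 0$. Finally, add to $\fR$ the tensor $\chi(t) \mathbb{I}$, with the bounded function $\chi \geq 0$ that turns \eqref{W13} into an equality. This changes neither \eqref{W6} nor $\fR^\circ$, and it gives \eqref{W8}.
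\end{proof}

\begin{Remark}
In \cite{FKN} the velocity is placed in $L^q(0,\infty; W^{1,q}_0)$, and this bound is treated as a consequence of the energy inequality. It is one when \eqref{W4} holds for all $\bD$, and then the two definitions agree. In general the energy inequality gives bounds on finite time intervals, which is the convention here and in \cite{AF}. This only widens the scope of Theorem \ref{TC}. For maximal solutions the convention enters through Lemma \ref{WL} alone. If the global bound is imposed, existence in that class must be taken as an input, as it is in \cite{FKN}, and the proofs below are unchanged.
\end{Remark}

\section{Long--time behavior of the Reynolds stress}
\label{L}

This section follows \cite[Theorem 3.1]{FKN} and its proof. Put $\cE_\infty = \lim_{\tau \to \infty} \cE(\tau)$.

\begin{Theorem}[Decay of the Reynolds stress] \label{TL}
Let $[\vr,\vu]$ be maximal in $\cU[\vr_0,\vm_0]$, or let \eqref{W11} hold and $[\vr,\vu]$ be maximal in $\widetilde{\cU}[\vr_0,\vm_0]$.

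Then $\intO{E(\vr,\vm)(\tau)} \to \cE_\infty$ as $\tau \to \infty$, and
\begin{equation} \label{L1}
\operatorname*{ess\,lim}_{\tau \to \infty} \| \fR(\tau) \|_{\mathcal{M}} = 0.
\end{equation}
\end{Theorem}

\begin{proof}
Suppose $\intO{E(\vr,\vm)(T)} < \cE_\infty$ for some $T > 0$. Keep the solution on $[0,T)$, and continue it from the state $[\vr,\vm](T)$ by Lemma \ref{WL}. The identities \eqref{W5}, \eqref{W6} are additive in time, and \eqref{W8} allows a downward jump, so the result lies in the same class. Its energy equals $\cE$ before $T$ and is less than $\cE_\infty \leq \cE$ from $T$ on. This contradicts maximality. With \eqref{W9}, we get
\[
\cE_\infty \leq \intO{E(\vr,\vm)(\tau)} \leq \cE(\tau) \quad \mbox{for all}\ \tau > 0.
\]
This gives the first claim, and \eqref{L1} then follows from \eqref{W7}.
\end{proof}

\section{Convergence to the rest state}
\label{C}

\subsection{Additional hypotheses}

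A solution is \emph{renormalized} if
\begin{equation} \label{C1}
\int_0^\infty \intO{ \Big[ B(\vr) \partial_t \varphi + B(\vr) \vu \cdot \Grad \varphi + \big( B(\vr) - B'(\vr) \vr \big) \varphi \, \Div \vu \Big] } \dt = 0
\end{equation}
for all $\varphi \in C^1_c((0,\infty) \times \Ov{\Omega})$ and all $B \in C^1[0,\infty)$ that are constant for large arguments. On the potential we impose
\begin{equation} \label{C2}
F(\bD) \leq C (1 + |\bD|^r) \ \mbox{for some}\ r \in (1,\infty), \qquad \partial F(0) = \{0\}.
\end{equation}

\subsection{Standard tools}

The first tool is Korn's inequality in the form
\begin{equation} \label{C3}
\| \mathbf{v} \|_{W^{1,q}} \leq C \| (\Ds \mathbf{v})^\circ \|_{L^q} \quad \mbox{for}\ \mathbf{v} \in W^{1,q}_0(\Omega;\R^d).
\end{equation}
It follows from Poincar\'e's inequality and the Calder\'on--Zygmund estimate in $\R^d$ for the elliptic operator $2\, \Div (\Ds \mathbf{v})^\circ = \Delta_x \mathbf{v} + (1 - \frac2d) \Grad \Div \mathbf{v}$.

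The second is the Bogovskii operator, see \cite{BOG}, \cite{GHH}, or \cite[Theorem 11.17]{FN}. It is a linear map assigning to each $g \in C^\infty_c(\Omega)$ with $\mean{g} = 0$ a field $\cB[g] \in C^\infty_c(\Omega;\R^d)$ such that, for $1 < b < \infty$ and $n = 0,1$,
\begin{equation} \label{C4}
\Div \cB[g] = g, \qquad \| \cB[g] \|_{W^{n+1,b}} \leq C \| g \|_{W^{n,b}}, \qquad \| \cB[g] \|_{L^{b'}} \leq C \| g \|_{(W^{1,b}(\Omega))^*}.
\end{equation}
We abbreviate the norm of $(W^{1,\sigma}(\Omega))^*$ by $\| \cdot \|_*$.

\subsection{Convergence}

The following is \cite[Theorem 4.2]{FKN}.

\begin{Theorem}[Convergence to equilibrium] \label{TC}
Assume \eqref{W11} and \eqref{C2}. Let $[\vr,\vu]$ be a renormalized dissipative solution whose Reynolds stress satisfies \eqref{L1} and
\begin{equation} \label{C5}
\sup_{T \geq 0} \int_T^{T+1} \intO{ |\fR^\circ|^\alpha } \dt < \infty \quad \mbox{for some}\ \alpha > 1.
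\end{equation}

Then $\cE(\tau) \to 0$, and
\begin{equation} \label{C6}
\vr\vu(\tau,\cdot) \to 0 \ \mbox{in}\ L^{\frac{2\gamma}{\gamma+1}}(\Omega;\R^d), \qquad
\vr(\tau,\cdot) \to \ovr \ \mbox{in}\ L^\gamma(\Omega) \qquad \mbox{as}\ \tau \to \infty.
\end{equation}
\end{Theorem}

The proof occupies the remainder of this section. As \eqref{W11} is strict, we can fix $s$, $1 < s < \min\{\alpha, r', \sigma\}$, so close to $1$ that $W^{1,q}(\Omega) \hookrightarrow L^\ell(\Omega)$ for $\frac1\ell = \frac1s - \frac1\sigma$. Set
\[
N(t) = \| \vu(t) \|_{W^{1,q}} + \| \bS(t) \|_{L^s} + \| \fR^\circ(t) \|_{L^s} + \| \fR(t) \|_{\mathcal{M}}.
\]
By \eqref{W10}, $N$ also controls the convective term, and hence the kinetic energy:
\begin{equation} \label{C7}
\| \vm \otimes \vu \|_{L^s} \leq \| \vm \|_{L^\sigma} \| \vu \|_{L^\ell} \leq C N.
\end{equation}
We will show that the time averages of $N$ tend to zero, and that
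\begin{equation} \label{main}
\cE(T)^2 \leq \frac{C}{T} \left( 1 + \int_0^T N \dt \right) \quad \mbox{for all}\ T > 0.
\end{equation}

\subsubsection{Reduction to the energy estimate}

For every $\ep > 0$ there is $C_\ep$ such that
\begin{equation} \label{C8}
|\bD^\circ|^q \leq \ep + C_\ep F(\bD), \qquad |\bS|^s \leq \ep + C_\ep F^*(\bS), \qquad |z - \ovr|^\gamma \leq \ep + C_\ep H(z).
\end{equation}
Indeed, each of $F$, $F^*$, $H$ dominates a multiple of the corresponding left--hand side when that side is large, and has a positive lower bound when that side ranges over a compact subset of $(0,\infty)$. For $H$ this was noted in Section \ref{W}. For $F$ it follows from \eqref{W4}, and from \eqref{W3} with $\bD = \bS = 0$. The function $F^*$ is lower semicontinuous, vanishes only on $\partial F(0) = \{0\}$, and satisfies $F^*(\bS) \geq c |\bS|^{r'} - C$ by \eqref{C2}.

Using \eqref{C3}, \eqref{C8}, and the inequality $y^s \leq \ep y^\alpha + C_\ep y$ for $y \geq 0$, we find
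\[
\| \vu \|^q_{W^{1,q}} + \| \bS \|^s_{L^s} + \| \fR^\circ \|^s_{L^s}
\leq C \ep \left( 1 + \| \fR^\circ \|^\alpha_{L^\alpha} \right) + C_\ep \left( \intO{ \big[ F(\Ds \vu) + F^*(\bS) \big] } + \| \fR \|_{\mathcal{M}} \right).
\]
Average over $(0,T)$ and let $T \to \infty$. The average of the first bracket on the right stays bounded by \eqref{C5}. That of the second tends to zero by \eqref{W8} and \eqref{L1}. Since $\ep$ is arbitrary, the average of the left--hand side tends to zero. H\"older's inequality in time and \eqref{L1} now give
\begin{equation} \label{C9}
\frac1T \int_0^T N \dt \to 0 \quad \mbox{as}\ T \to \infty.
\end{equation}

Thus \eqref{main} implies $\cE(\tau) \to 0$. Convergence of the momentum then follows from \eqref{W10}. Convergence of the density follows from \eqref{W9} and \eqref{C8}, which give $\| \vr(\tau) - \ovr \|^\gamma_{L^\gamma} \leq \ep |\Omega| + C_\ep \cE(\tau)$. It remains to prove \eqref{main}.

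\subsubsection{The cut--off}

Fix $T > 0$ with $\cE(T) > 0$, and put
\[
L = E_0 + 2 \Ov{a} |\Omega| \max_{[\ovr, \ovr+2]} p', \qquad \delta = \frac{\cE(T)}{2L} \in (0,1], \qquad k = \ovr + 2\delta.
\]
Since $k \leq \ovr + 2$, the constants below are independent of $T$ and $\delta$. By monotonicity of $\cE$, and by \eqref{W7}, \eqref{W2}, \eqref{C7}, we have for a.a. $t \in (0,T)$
\[
2 L \delta \leq \cE(t) \leq \Ov{a} \intO{ \big( p(\vr) - p(\ovr) \big) } + C N.
\]
The choice of $L$ ensures $\Ov{a} |\Omega| (p(k) - p(\ovr)) \leq L \delta$. Hence
\begin{equation} \label{C10}
L \delta \leq \Ov{a} \intO{ \big( p(\vr) - p(k) \big) } + C N.
\end{equation}

Define
\[
B(z) = \frac1\delta \int_{k-\delta}^{k} (y - z)^+ \,\D y \quad \mbox{for}\ z \geq 0, \qquad f = \mean{B(\vr)} - B(\vr).
\]
Then $B \in C^1[0,\infty)$, $0 \leq B \leq k$, $|B'| \leq 1$, and $B = 0$ on $[k,\infty)$. In particular, $|f| \leq k$ and $|B(z) - B'(z) z| \leq 2k$. Moreover $B(z) \geq \ovr + \delta - z$, so conservation of mass gives
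\[
\delta \leq \mean{B(\vr)} \leq k.
\]
Multiplying \eqref{C10} by $\mean{B(\vr)}$ and using \eqref{P3}, we obtain
\begin{equation} \label{C11}
\frac{\cE(T)^2}{4L} = L \delta^2 \leq \Ov{a} \intO{ p(\vr) f } + C N \quad \mbox{for a.a.}\ t \in (0,T).
\end{equation}
After integration over $(0,T)$, the estimate \eqref{main} is reduced to
\begin{equation} \label{C12}
\int_0^T \intO{ p(\vr) f } \dt \leq C \left( 1 + \int_0^T N \dt \right).
\end{equation}

\subsubsection{Testing the momentum equation}

Let $g \in C^\infty_c([0,T] \times \Omega)$ have zero mean at each time. By \eqref{C4}, the field $\bfphi = \cB[g]$ belongs to $C^1([0,T]; W^{2,b}_0)$ with $b > d$. It is thus a $C^1$ limit of compactly supported fields, and may be used in \eqref{W6}:
\[
\begin{split}
\int_0^T \intO{ p(\vr) g } \dt &= \left[ \intO{ \vm \cdot \bfphi } \right]_{t=0}^{t=T} - \int_0^T \intO{ \vm \cdot \cB[\partial_t g] } \dt \\
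&\quad - \int_0^T \intO{ (\vm \otimes \vu - \bS + \fR^\circ) : \Grad \bfphi } \dt - \frac1d \int_0^T \int_\Omega g \,\D\, \tr[\fR] \dt.
\end{split}
\]
According to \eqref{C4},
\[
\| \bfphi \|_{L^{\sigma'}} + \| \Grad \bfphi \|_{L^{s'}} \leq C \| g \|_{L^\infty}, \qquad \| \cB[\partial_t g] \|_{L^{\sigma'}} \leq C \| \partial_t g \|_*.
\]
H\"older's inequality, with \eqref{W10} and \eqref{C7}, therefore yields
\begin{equation} \label{C13}
\int_0^T \intO{ p(\vr) g } \dt \leq C \| g \|_{L^\infty((0,T) \times \Omega)} \left( 1 + \int_0^T N \dt \right) + C \int_0^T \| \partial_t g \|_* \dt.
\end{equation}

No spatial derivative of $g$ occurs in \eqref{C13}, and the estimate extends to all $g \in C^\infty([0,T]; L^\infty(\Omega))$ of zero mean. To see this, let $\Omega_j = \{ x \in \Omega \mid {\rm dist}(x, \partial\Omega) > 2/j \}$, let $\omega_j$ be a standard mollifier of radius $1/j$, and apply \eqref{C13}, for large $j$, to
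\[
g_j = \omega_j * \left[ 1_{\Omega_j} \left( g - \frac{1}{|\Omega_j|} \int_{\Omega_j} g \dx \right) \right].
\]
These functions belong to $C^\infty_c([0,T] \times \Omega)$, have zero mean, and satisfy $\| g_j \|_{L^\infty} \leq 2 \| g \|_{L^\infty}$. Also $g_j \to g$ and $\partial_t g_j \to \partial_t g$ boundedly and a.e. Since $p(\vr)$ is integrable and $\| \cdot \|_* \leq \| \cdot \|_{L^{\sigma'}}$, dominated convergence proves the claim.

So $f$ needs to be regularized in time only. Take $\theta_h \in C^\infty_c(0,h)$, $\theta_h \geq 0$, with integral one, and set
\[
f_h(t,x) = \int_0^\infty \theta_h(\tau - t) f(\tau,x) \,\D\tau, \qquad t \in [0,T].
\]
Then $f_h \in C^\infty([0,T]; L^\infty(\Omega))$, $\mean{f_h} = 0$, and $|f_h| \leq k$. For $v \in C^1(\Ov{\Omega})$ and $w = v - \mean{v}$, we have $\intO{ f v } = - \intO{ B(\vr) w }$. Hence \eqref{C1}, with the test function $(\tau,x) \mapsto \theta_h(\tau - t) w(x)$, reads
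\[
\intO{ \partial_t f_h(t) \, v } = - \int_0^\infty \theta_h(\tau - t) \intO{ \Big[ B(\vr) \vu \cdot \Grad w + \big( B(\vr) - B'(\vr) \vr \big) w \, \Div \vu \Big] } \,\D\tau.
\]
By the two embeddings \eqref{W12}, the modulus of the inner integral is at most
\[
C \left( \| \vu \|_{L^{\sigma'}} \| \Grad w \|_{L^\sigma} + \| \Div \vu \|_{L^q} \| w \|_{L^{q'}} \right) \leq C N(\tau) \| v \|_{W^{1,\sigma}}.
\]
Taking the supremum over $v$ and integrating in $t$, we get
\[
\int_0^T \| \partial_t f_h \|_* \dt \leq C \int_0^{T+h} N \dt.
\]
Now use \eqref{C13} with $g = f_h$ and let $h \to 0$. As $f_h \to f$ weakly-$*$ in $L^\infty((0,T) \times \Omega)$ and $p(\vr)$ is integrable, we arrive at \eqref{C12}. This proves \eqref{main} and Theorem \ref{TC}. \qed

\section{Unconditional convergence}
\label{U}

For solutions maximal in $\widetilde{\cU}[\vr_0,\vm_0]$, the assumptions that Theorem \ref{TC} places on the solution can be verified. The statement and this deduction are those of \cite[Theorem 5.1]{FKN}.

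\begin{Theorem}[Convergence of maximal solutions] \label{TU}
Assume \eqref{C2} and
\begin{equation} \label{U1}
\frac1\gamma + \frac1q \leq 1 \ \mbox{if}\ q > \frac d2, \qquad
\frac{\gamma+1}{2\gamma} + \frac{d-q}{dq} < 1 \ \mbox{if}\ q \leq \frac d2.
\end{equation}

Then every solution maximal in $\widetilde{\cU}[\vr_0,\vm_0]$ satisfies \eqref{C6}.
\end{Theorem}

\begin{proof}
The identity
\[
\frac1\sigma + \frac1q - \frac1d - 1 = \frac12 \left( \frac1\gamma + \frac1q - 1 \right) + \left( \frac{1}{2q} - \frac1d \right)
\]
shows that either case of \eqref{U1} implies both \eqref{W11} and $\frac1\gamma + \frac1q \leq 1$. Theorem \ref{TL} gives \eqref{L1}, and \eqref{C5} holds because $\fR^\circ = 0$.

By \eqref{W5}, the extensions of $\vr$ and $\vu$ by zero solve the equation of continuity in $\mathcal{D}'((0,\infty) \times \R^d)$. The theorem of DiPerna and Lions \cite{DL} states that such a solution is renormalized if $\vr \in L^\infty_{\rm loc}(0,\infty; L^\gamma(\R^d))$, $\vu \in L^1_{\rm loc}(0,\infty; W^{1,q}(\R^d;\R^d))$, and $\frac1\gamma + \frac1q \leq 1$. Outside $\Omega$ the function $B(\vr)$ is constant and $\vu = 0$, so this gives \eqref{C1}. Theorem \ref{TC} applies.
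\end{proof}

\section{Concluding remarks}
\label{D}

The proof of \eqref{main} uses no decay of $\fR$. The estimate holds, under \eqref{W11}, for every renormalized dissipative solution with locally integrable $N$, and its constant depends on the solution only through $\ovr$ and $E_0$. Since \eqref{L1} enters only in \eqref{C9}, Theorem \ref{TC} remains true under the weaker assumption
\[
\frac1T \int_0^T \| \fR \|_{\mathcal{M}} \dt \to 0 \quad \mbox{as}\ T \to \infty.
\]

The rate in \eqref{main} is not meant to be sharp: in the special settings of \cite{PSW} and \cite{AF} the decay is exponential. We have also not treated the extension to potential external forces mentioned at the end of \cite{FKN}.

\end{document}
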